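\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[Liouville theorems with optimal dimension constants]{Liouville theorems with optimal dimension constants on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dmu}{\,{\rm d}\mu}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
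\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
We study semilinear subelliptic, parabolic and hyperbolic inequalities under the generalized curvature-dimension inequality $\mathrm{CD}(0,\rho_2,\kappa,d)$ of Baudoin and Garofalo. Wang and Zhang obtained Liouville theorems for them with the dimension $(1+\frac{3\kappa}{2\rho_2})d$. We lower this to $(1+\frac{\kappa}{\rho_2})d$ and show that the coefficient $1$ of $\kappa/\rho_2$ is the best possible. On manifolds with transverse symmetries the best coefficient is $\frac12$, and the theorems hold with the homogeneous dimension; for Sasakian manifolds with nonnegative Tanaka--Webster Ricci curvature this is $2n+2$. The main tool is an entropy estimate along a heat flow to which a vertical diffusion of growing strength is added. Lifespan bounds are obtained as well, including at the critical exponents.
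\end{abstract}

\maketitle

\section{Introduction}

Much of the analysis of manifolds with nonnegative Ricci curvature now has a sub-Riemannian counterpart. Li--Yau inequalities, volume doubling and distance comparison theorems were derived from a generalized curvature-dimension inequality in \cite{BG,BBG,BBGM}; see \cite{Qian,BY} for later developments. This paper asks which dimension that inequality imposes on Liouville theorems for semilinear differential inequalities.

In $\R^n$ the classical exponents are $\frac{n}{n-2}$ for $-\Delta u\gs|u|^p$, Fujita's $1+\frac2n$ for $\partial_tu-\Delta u\gs|u|^p$, and Kato's $\frac{n+1}{n-1}$ for $\partial_{tt}u-\Delta u\gs|u|^p$; see \cite{Fujita,Kato,MP}. On the Heisenberg group $\mathbb H^n$ the same formulas hold with the homogeneous dimension $2n+2$ in place of $n$ \cite{BCC,PV}. On Riemannian manifolds there are sharp criteria which take the growth of the volume as a hypothesis \cite{GS,GSV,QS}. The difficulty in the sub-Riemannian case is to find out what growth the curvature condition allows.

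We work in the framework of \cite{BG,WZ}. Let $M$ be a connected smooth manifold with a smooth positive measure $\mu$. Let $L$ be a smooth, locally subelliptic diffusion operator with $L1=0$, symmetric and nonpositive on $C_0^\infty(M)\subset L^2(\mu)$. Put $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$ and $\Gamma(f)=\Gamma(f,f)$. The distance
$$d_L(x,y)=\sup\{|f(x)-f(y)|:\ f\in C^\infty(M),\ \Gamma(f)\ls1\}$$
is assumed complete. We write $B_R(x)$ for its balls, $V(x,R)=\mu(B_R(x))$, and $P_t=e^{tL}$. A second form $\Gamma^Z(f,g)$ is given, defined by a smooth nonnegative symmetric tensor applied to $({\rm d}f,{\rm d}g)$. Set
$$\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad \Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).$$

\begin{definition}[Baudoin--Garofalo \cite{BG}]
Let $\rho_2>0$, $\kappa\gs0$ and $0<d<\infty$. The inequality $\mathrm{CD}(0,\rho_2,\kappa,d)$ means that, for all $f\in C^\infty(M)$ and $\nu>0$,
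\begin{equation}\label{CD}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\gs\frac1d(Lf)^2-\frac\kappa\nu\Gamma(f)+\rho_2\Gamma^Z(f).
\end{equation}
\end{definition}

The following four conditions accompany \eqref{CD} in \cite{BG,WZ}.

\begin{hypothesis}\label{h1}
Some sequence $h_k\in C_0^\infty(M)$ increases to $1$ and satisfies $\|\Gamma(h_k)+\Gamma^Z(h_k)\|_\infty\to0$.
\end{hypothesis}
\begin{hypothesis}\label{h2}
$\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all $f\in C^\infty(M)$.
\end{hypothesis}
\begin{hypothesis}\label{h3}
Every pair of points is connected by a subunit curve.
\end{hypothesis}
\begin{hypothesis}\label{h4}
$P_t1=1$, and $\Gamma(P_tf)+\Gamma^Z(P_tf)$ is bounded on $[0,T]\times M$ whenever $f\in C_0^\infty(M)$ and $T<\infty$.
\end{hypothesis}

By the \emph{standing assumptions} we mean this framework, Hypotheses \ref{h1}--\ref{h4} and \eqref{CD}. We consider weak solutions (see Section \ref{s5}) of the following problems, where $p>1$ and $u_0,u_1\in L^1_{\rm loc}(M)$:
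\begin{align}
-Lu&\gs|u|^p, \label{E}\\
\partial_tu-Lu&\gs|u|^p,\qquad u(0,\cdot)=u_0, \label{P}\\
\partial_{tt}u-Lu&\gs|u|^p,\qquad u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1. \label{H}
\end{align}

\begin{thm}[Wang--Zhang {\cite[Theorems 1.2 and 1.3]{WZ}}]\label{thmA}
Under the standing assumptions let $D=(1+\frac{3\kappa}{2\rho_2})d$. Then \eqref{E} has only the zero solution for $p\ls\frac D{D-2}$. For data of positive mass, \eqref{P} has no global solution for $p\ls1+\frac2D$, and \eqref{H} has none for $p\ls\frac{D+1}{D-1}$. On a complete Sasakian manifold of dimension $2n+1$ with nonnegative Tanaka--Webster Ricci curvature, $D$ may be replaced by $2n+3$.
\end{thm}

The number $D$ comes from the Li--Yau inequality of \cite{BG}. Our main result replaces the coefficient $\frac32$ by $1$. A quotient with nonpositive denominator is read as imposing no restriction on $p$, and $a^-=\max\{-a,0\}$.

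\begin{theorem}\label{main}
Under the standing assumptions let
$$N=\Big(1+\frac{\kappa}{\rho_2}\Big)d .$$
\begin{itemize}
\item[(1)] If $1<p\ls\frac N{N-2}$, every solution of \eqref{E} is zero.
\item[(2)] If $1<p\ls1+\frac2N$, $u_0^-\in L^1(\mu)$ and $\int_Mu_0\dmu\gs0$, then \eqref{P} has no nonzero global solution, and no global solution at all when $\int_Mu_0\dmu>0$.
\item[(3)] If $1<p\ls\frac{N+1}{N-1}$, $u_1^-\in L^1(\mu)$ and $\int_Mu_1\dmu\gs0$, then \eqref{H} has no nonzero global solution, and no global solution at all when $\int_Mu_1\dmu>0$.
\end{itemize}
\end{theorem}

The principal geometric examples are the manifolds with transverse symmetries (Section \ref{s2.2}). They have a horizontal distribution $\cH$ and a complementary Lie algebra $\cV$ of infinitesimal isometries. For them we reach the homogeneous dimension.

\begin{theorem}\label{trans}
Let $M$ have transverse symmetries and satisfy the standing assumptions. Then Theorem \ref{main} holds with $N$ replaced by
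$$Q=\operatorname{rank}\cH+2\dim\cV,\qquad\text{and}\qquad Q\ls\Big(1+\frac{\kappa}{2\rho_2}\Big)d .$$
In particular, it holds with $Q=2n+2$ on every complete Sasakian manifold of dimension $2n+1$ with nonnegative Tanaka--Webster Ricci curvature.
\end{theorem}

One might expect the bound $(1+\frac\kappa{2\rho_2})d$, which is attained on groups of Heisenberg type, to be valid in general. It is not: both coefficients are optimal in their classes.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(1)] For every $c\in[0,1)$ there is a space satisfying the standing assumptions on which all three assertions of Theorem \ref{main} fail if $N$ is replaced by $(1+c\kappa/\rho_2)d$.
\item[(2)] For every $c\in[0,\frac12)$ there is such a space with transverse symmetries.
\end{itemize}
\end{theorem}

Theorems \ref{main} and \ref{trans} rest on the following volume estimates.

\begin{theorem}\label{vol}
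Suppose the standing assumptions hold.
\begin{itemize}
\item[(1)] There is $C=C(\rho_2,\kappa,d)$ such that
$$V(x,R)\ls C\Big(\frac Rr\Big)^{N}V(x,r)\qquad\text{for all }x\in M,\ 0<r\ls R.$$
\item[(2)] If $M$ has transverse symmetries, then $Q\ls(1+\frac\kappa{2\rho_2})d$, and there is $C$ such that $V(x,R)\ls CR^Q$ for all $x\in M$ and $R>0$.
\end{itemize}
\end{theorem}

For Sasakian manifolds, $V(x,R)\ls CR^{2n+2}$ was proved by Agrachev and Lee \cite{AL} for $n=1$, and by Lee and Li \cite{LL} for $n\gs2$ under a stronger curvature condition. Zhao \cite{Zhao} obtained the range $p\ls1+\frac1n$ for positive solutions of \eqref{E} in those cases. The bound is a separate hypothesis in \cite[Theorems 1.2 and 1.3]{CMRW} and \cite[Theorem 1.2]{Zhao}, and Theorem \ref{vol}(2) shows that it can be omitted there.

The proof of Theorem \ref{vol}(1) uses the functional $S+(1+\kappa/\rho_2)\,tI$, where $S$ is the entropy and $I$ the horizontal Fisher information. This is of the type introduced by Perelman \cite{Per} and adapted to the heat equation by Ni \cite{Ni}; see \cite{BG2,Qian} for related uses. The new point is the flow. Instead of the heat equation of $L$ we follow a discretization of
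$$\partial_tv=Lv+2(\rho_2+\kappa)\,t\,L^Zv,$$
where $L^Z$ is the diffusion operator of $\Gamma^Z$. Along this flow the derivative of $I$ is given exactly by the left side of \eqref{CD}, and the term $\rho_2\Gamma^Z$ pays for the entropy produced by $L^Z$. No curvature bound on $L^Z$ is needed.

The same estimates bound the lifespan. In \cite{WZ} this was done with the dimension $D$ in the subcritical range, and the critical exponent was treated on Carnot groups.

\begin{theorem}\label{life}
Suppose the standing assumptions hold. Let $\alpha=N$, or $\alpha=Q$ if $M$ has transverse symmetries. Fix $a\in L^1_{\rm loc}(M)$ with $a^-\in L^1(\mu)$ and $\int_Ma\dmu>0$, and let $0<\eps\ls1$. With $C$ independent of $\eps$ and of the solution, the following hold.
\begin{itemize}
\item[(1)] If \eqref{P} with $u_0=\eps a$ has a solution on $[0,T)$, then
$$T\ls\begin{cases}C\eps^{-(\frac1{p-1}-\frac\alpha2)^{-1}},&1<p<1+\frac2\alpha,\\ \exp(C\eps^{-(p-1)}),&p=1+\frac2\alpha.\end{cases}$$
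\item[(2)] If \eqref{H} with $u_1=\eps a$ has a solution on $[0,T)$, then
$$T\ls\begin{cases}C\eps^{-(\frac{p+1}{p-1}-\alpha)^{-1}},&1<p<\frac{\alpha+1}{\alpha-1},\\ \exp(C\eps^{-(p-1)}),&p=\frac{\alpha+1}{\alpha-1}.\end{cases}$$
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{WZ} positive mass is expressed as $\liminf_{R\to\infty}\int_{B_R}a\dmu>0$, where $a=u_0$ or $u_1$. The proof there, like ours, integrates $a$ against cut-off functions which are not radial. Passing from balls to these functions requires some control of $a^-$, and this is why we assume $a^-\in L^1(\mu)$. For such data the condition of \cite{WZ} is $\int_Ma\dmu>0$. Theorem \ref{vol} can also be inserted directly into \cite[Theorems 4.3, 4.5 and 4.7]{WZ}.
\end{remark}

\begin{remark}
Theorem \ref{sharp} identifies the best coefficient of $\kappa/\rho_2$. In our examples $N$ exceeds the true growth exponent by an arbitrarily small amount (Remark \ref{gap}). We do not determine the best exponent for each individual triple $(\rho_2,\kappa,d)$. For \eqref{H} we prove that the coefficient is optimal, but not that Kato's exponent is the exact threshold on a given space.
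\end{remark}

Section \ref{s2} collects the known results that we use. The two parts of Theorem \ref{vol} are proved in Sections \ref{s3} and \ref{s4}. Sections \ref{s5} and \ref{s6} deduce the Liouville theorems and the lifespan bounds, and Section \ref{s7} contains the examples.

\section{Preliminaries}\label{s2}

The standing assumptions are in force in Sections \ref{s2}--\ref{s6}. We put $\theta=\kappa/\rho_2$, so that $N=(1+\theta)d$. Integrals without a domain or a measure are taken over $M$ with respect to $\mu$.

\subsection{Consequences of the generalized curvature-dimension inequality}
Let $p_t(x,y)$ be the heat kernel of $L$.

\begin{proposition}[Baudoin--Bonnefont--Garofalo \cite{BBG}]\label{bbg}
There are $C,n_0\gs1$, depending only on $\rho_2,\kappa,d$, such that for all $x,y\in M$, $t>0$ and $0<r\ls R$,
\begin{equation}\label{doub}
V(x,R)\ls C(R/r)^{n_0}V(x,r),\qquad p_t(x,y)\ls\frac{C}{V(y,\sqrt t)}.
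\end{equation}
\end{proposition}

The first bound is the iterated doubling property \cite[Theorem 1.5]{BBG}. The second follows by integrating in $z\in B_{\sqrt t}(y)$ the Harnack inequality $p_t(x,y)\ls Cp_{2t}(x,z)$ of \cite{BG}, recalled in \cite[Section 2]{BBG}.

\begin{lemma}[Wang--Zhang {\cite[Lemma 3.5]{WZ}}]\label{cut}
There are $\gamma\gs2$ and $C$, depending only on $\rho_2,\kappa,d$, with the following property. For $x_0\in M$ and $R>0$ there is $\varphi_R\in C_0^\infty(B_{\gamma R}(x_0))$ such that $0\ls\varphi_R\ls1$, $\varphi_R=1$ on $B_R(x_0)$, and
$$\Gamma(\varphi_R)+R^2\Gamma^Z(\varphi_R)+|L\varphi_R|\ls CR^{-2}.$$
\end{lemma}

In \cite{WZ} this is stated for $R\gs1$. The general case follows by applying the case of radius $1$ to $(R^2L,R^4\Gamma^Z)$. This pair satisfies the standing assumptions with the same $\rho_2,\kappa,d$, and its distance is $d_L/R$.

\subsection{Manifolds with transverse symmetries}\label{s2.2}
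We follow \cite[Section 2.3]{BG}. Let $\cH$ be a bracket-generating distribution of rank $d_0$ with a metric $g$. Let $\cV$ be an $\fh$-dimensional Lie algebra of vector fields whose local flows preserve $(\cH,g)$, such that $\dim M=d_0+\fh$ and $T_xM=\cH_x\oplus\cV_x$ for every $x$. Fix an inner product on $\cV$ with orthonormal basis $Z_1,\dots,Z_\fh$. Extend $g$ to the Riemannian metric $g_M$ for which the $Z_a$ are orthonormal and orthogonal to $\cH$. Then $\mu$ is the volume of $g_M$, and
$$\Gamma(f)=|\nabla_{\cH}f|^2,\qquad\Gamma^Z(f)=\sum_a(Z_af)^2.$$
Hypothesis \ref{h1} implies that $g_M$ is complete.

Two families of such manifolds satisfy the standing assumptions, by \cite[Theorems 1.7 and 4.3, Proposition 2.21]{BG}. Complete Sasakian manifolds of dimension $2n+1$ with nonnegative Tanaka--Webster Ricci curvature have $d_0=2n$, $\fh=1$, and satisfy $\mathrm{CD}(0,\frac n2,1,2n)$. Groups of Heisenberg type satisfy $\mathrm{CD}(0,\frac{d_0}4,\fh,d_0)$. The latter exist for every $\fh\gs1$ \cite{Kap}, and their balls have volume $cR^{d_0+2\fh}$.

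\subsection{The operators $L_\nu$}
Define $L^Z$ by $\int fL^Zg=-\int\Gamma^Z(f,g)$ for $f,g\in C_0^\infty(M)$. For $\nu>0$ set
$$L_\nu=L+\nu L^Z,\qquad\Gamma_\nu=\Gamma+\nu\Gamma^Z,\qquad\Gamma_{2,\nu}=\Gamma_2+\nu\Gamma_2^Z.$$
Let $\cF$ be the closure of $C_0^\infty(M)$ for the norm $(\int f^2+\Gamma_1(f))^{1/2}$. Then $\int\Gamma_\nu(f)$ is a Dirichlet form on $\cF$, and we denote its sub-Markov semigroup by $P_t^\nu$. For $v\in\cF$ the curve $t\mapsto P^\nu_tv$ is continuous from $[0,\infty)$ to $\cF$. Since $\Gamma_\nu\gs\Gamma$, the local subelliptic estimate for $L$ also holds for $L_\nu$. Hence $P_t^\nu v(x)$ is smooth on $(0,\infty)\times M$; see \cite{JS} for the regularity theory of subelliptic operators.

\section{The entropy estimate (Proof of Theorem \ref{vol}(1))}\label{s3}

In this section $C$ depends only on $\rho_2,\kappa,d$ unless something else is said.

\subsection{A Bochner formula for $L_\nu$}

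\begin{lemma}\label{boch}
Let $u>0$ be a smooth solution of $\partial_tu=L_\nu u$, and let $\psi$ be smooth on $(0,\infty)$ with $\psi'>0$. With the derivatives of $\psi$ evaluated at $u$,
\begin{equation}\label{evol}
(\partial_t-L_\nu)\big(\psi'\,\Gamma(u)\big)=-\frac2{\psi'}\Gamma_{2,\nu}(\psi(u))-\Big(\psi'''-\frac{2\psi''^2}{\psi'}\Big)\Gamma(u)\Gamma_\nu(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=LL^Z-L^ZL$. Its third-order symbol, evaluated at ${\rm d}f$, is a multiple of $\Gamma(f,\Gamma^Z(f))-\Gamma^Z(f,\Gamma(f))$, which vanishes by Hypothesis \ref{h2}. Since $Y$ is real and formally skew-adjoint, its second-order symbol vanishes too. As $Y1=0$, the operator $Y$ is a vector field.

Expressing $\Gamma^Z$ through $L^Z$, we get
$$4\Gamma_2^Z(f)=LL^Z(f^2)-2L(fL^Zf)-2L^Z(fLf)+2fL^ZLf+2Lf\,L^Zf.$$
Exchanging $L$ and $L^Z$ on the right gives $2L^Z\Gamma(f)-4\Gamma(f,L^Zf)$. The two expressions differ by $Y(f^2)-2fYf=0$. Therefore
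\begin{equation}\label{dual}
\Gamma_{2,\nu}(f)=\tfrac12L_\nu\Gamma(f)-\Gamma(f,L_\nu f).
\end{equation}
It follows that $(\partial_t-L_\nu)\Gamma(u)=-2\Gamma_{2,\nu}(u)$. Also $(\partial_t-L_\nu)\psi'(u)=-\psi'''\Gamma_\nu(u)$. So the left side of \eqref{evol} equals
$$-2\psi'\Gamma_{2,\nu}(u)-2\psi''\Gamma_\nu(u,\Gamma(u))-\psi'''\Gamma(u)\Gamma_\nu(u).$$
On the other hand, \eqref{dual}, the chain rule and the identity $\Gamma(u,\Gamma_\nu(u))=\Gamma_\nu(u,\Gamma(u))$ give
$$\Gamma_{2,\nu}(\psi(u))=\psi'^2\Gamma_{2,\nu}(u)+\psi'\psi''\Gamma_\nu(u,\Gamma(u))+\psi''^2\Gamma(u)\Gamma_\nu(u).$$
Comparing the last two displays proves \eqref{evol}.
\end{proof}

\subsection{Entropy and Fisher information along $P_t^\nu$}
For a smooth, bounded, integrable $v\gs0$ put
$$S(v)=-\int v\log v,\qquad I(v)=\int_{\{v>0\}}\frac{\Gamma(v)}v,\qquad J(v)=\int_{\{v>0\}}\frac{\Gamma^Z(v)}v.$$
These take values in $(-\infty,\infty]$. Note that ${\rm d}v=0$ where $v=0$. Let $\cP$ be the set of smooth bounded $v\gs0$ in $\cF$ with $\int v=1$, $S(v)<\infty$ and $I(v)<\infty$.

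Hypothesis \ref{h4} says nothing about $P_t^\nu$, so the integrations by parts in the next lemma have to be justified directly.

\begin{lemma}\label{step}
Let $v_0\in\cP$, $\nu>0$ and $v_t=P_t^\nu v_0$. Write $S(t),I(t),J(t)$ for the values of $S,I,J$ at $v_t$. Then $v_t\in\cP$, the function $I$ is locally bounded on $[0,\infty)$, and $J$ is locally integrable there. For $0\ls a<b$ and $\varphi\in C_0^\infty(M)$,
\begin{align}
I(b)-I(a)&\ls\int_a^b\Big(-\frac2dI^2+\frac{2\kappa}\nu I-2\rho_2J\Big)\dt,\label{fisher}\\
S(b)-S(a)&=\int_a^b(I+\nu J)\dt,\label{ent}\\
\Big|\int\varphi\,(v_b-v_a)\Big|&\ls\|\Gamma_\nu(\varphi)\|_\infty^{1/2}\int_a^b(I+\nu J)^{1/2}\dt.\label{mass}
\end{align}
\end{lemma}

\begin{proof}
We know that $0\ls v_t\ls\|v_0\|_\infty$ and $\int v_t\ls1$. Fix $\eps>0$ and put
$$u=v_t+\eps,\qquad K=\frac{2\kappa}\nu,\qquad I_\eps(t)=\int\frac{\Gamma(u)}u,\qquad J_\eps(t)=\int\frac{\Gamma^Z(u)}u.$$
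The functions $I_\eps,J_\eps$ are continuous on $[0,\infty)$, because $t\mapsto v_t$ is continuous in $\cF$. They increase to $I,J$ as $\eps\downarrow0$. Let $h=\varphi_R$ be as in Lemma \ref{cut}. As $R\to\infty$ we have $h\to1$ and $\|\Gamma_\nu(h)\|_\infty\to0$.

\emph{Step 1: $\Gamma(u)\in L^2([a,b]\times M)$ for $0<a<b$.}
Let $z=u^{-1/2}\Gamma(u)$. Apply \eqref{evol} with $\psi(s)=2\sqrt s$, for which $\psi'''-2\psi''^2/\psi'=\frac14s^{-5/2}$. Since $\Gamma_{2,\nu}\gs-\frac\kappa\nu\Gamma$ and $\Gamma_\nu\gs\Gamma$,
$$(\partial_t-L_\nu)z\ls Kz-cz^2,\qquad c=\tfrac14(\|v_0\|_\infty+\eps)^{-3/2}.$$
Take $\chi\in C_0^\infty(0,\infty)$ with $0\ls\chi\ls1$ and $\chi=1$ on $[a,b]$, and let $\zeta=\chi(t)h(x)$. Multiply by $\zeta^4z$ and integrate over space and time. Because $-\zeta^4\Gamma_\nu(z)-4\zeta^3z\Gamma_\nu(\zeta,z)\ls4\zeta^2z^2\Gamma_\nu(\zeta)$, we obtain
\begin{align*}
c\iint\zeta^4z^3&\ls\iint\big(K\zeta^4+2\zeta^3|\partial_t\zeta|+4\zeta^2\Gamma_\nu(\zeta)\big)z^2\ls C'\iint\zeta^2z^2\\
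&\ls C'\Big(\iint\zeta^4z^3\Big)^{1/2}\Big(\iint_{\supp\chi\times M}z\Big)^{1/2},
\end{align*}
with $C'$ independent of $R\gs1$. The last integral is finite, since $v_t$ is bounded in $\cF$. Hence $\iint\zeta^4z^3$ and $\iint\zeta^2z^2$ are bounded independently of $R$, and Fatou's lemma gives the claim.

\emph{Step 2: the Fisher information.}
Let $f=\log u$ and $w=\Gamma(u)/u$. By \eqref{evol} with $\psi=\log$ and by \eqref{CD},
\begin{equation}\label{w}
(\partial_t-L_\nu)w+G\ls Kw,\qquad G=\frac2d\,u(Lf)^2+2\rho_2\,u\Gamma^Z(f)\gs0.
\end{equation}
For $\delta>0$ let $\beta(s)=s-\delta\log(1+s/\delta)$. Then $0\ls\beta(s)\ls s$, $\beta'(s)=s/(s+\delta)$ and $\beta'^2/\beta''=s^2/\delta$. Thus
$$\int h^2\beta'(w)L_\nu w=-\int h^2\beta''(w)\Gamma_\nu(w)-2\int h\beta'(w)\Gamma_\nu(h,w)\ls\frac1\delta\int w^2\Gamma_\nu(h).$$
Multiplying \eqref{w} by $h^2\beta'(w)$, we get for $0<a<b$
$$\int h^2\beta(w(b))+\int_a^b\!\!\int h^2\beta'(w)G\ls I_\eps(a)+K\int_a^bI_\eps\dt+\frac{\|\Gamma_\nu(h)\|_\infty}\delta\int_a^b\!\!\int w^2.$$
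By Step 1 the last term tends to $0$ as $R\to\infty$. Next let $\delta\downarrow0$, so that $\beta(w)\uparrow w$ and $\beta'(w)\uparrow1_{\{w>0\}}$. The first and second derivatives of $w$ vanish almost everywhere on $\{w=0\}$, so \eqref{w} forces $G=0$ almost everywhere on that set. We conclude that
\begin{equation}\label{G}
I_\eps(b)+\int_a^b\!\!\int G\ls I_\eps(a)+K\int_a^bI_\eps\dt.
\end{equation}
Moreover, for $t>0$,
$$\int h^2w=\int h^2\Gamma(v_t,f)=-\int h^2v_tLf-2\int hv_t\Gamma(h,f).$$
The last term tends to $0$ as $R\to\infty$, because $v_t\in L^2$ and $\Gamma(f)\in L^1$. Since $\int v_t\ls1$ and $v_t\ls u$, the Cauchy--Schwarz inequality gives $I_\eps^2\ls\int u(Lf)^2$. Hence $\int G\gs\frac2dI_\eps^2+2\rho_2J_\eps$.

So \eqref{G} yields \eqref{fisher} for $I_\eps,J_\eps$, first for $a>0$ and then for $a=0$ by continuity. Gronwall's lemma gives $I_\eps(t)\ls e^{Kt}I(0)$. Letting $\eps\downarrow0$ proves \eqref{fisher} and the assertions on $I$ and $J$.

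\emph{Step 3: mass and entropy.}
We have $\frac{\rm d}{{\rm d}t}\int\varphi v_t=-\int\Gamma_\nu(\varphi,v_t)$ and $\int\Gamma_\nu(v_t)^{1/2}\ls(I+\nu J)^{1/2}$. This proves \eqref{mass}. Taking $\varphi=h$ and $R\to\infty$ shows that $\int v_t=1$.

Let $\Psi_\eps(s)=\int_0^s\log(1+r/\eps)\,{\rm d}r$. Its derivative is Lipschitz on $[0,\infty)$ and vanishes at $0$. Hence $\int\Psi_\eps(v_t)$ is continuous on $[0,\infty)$, with derivative $-(I_\eps+\nu J_\eps)$ for $t>0$. Since $\int v_t=1$,
$$\int\Psi_\eps(v_t)+\log\eps=\int\Big(\int_0^{v_t}\log(r+\eps)\,{\rm d}r\Big)\dmu\ \downarrow\ -S(t)-1\qquad(\eps\downarrow0).$$
Monotone convergence shows first that $S(t)<\infty$ and then that \eqref{ent} holds.
\end{proof}

\subsection{The flow with growing vertical diffusion}

\begin{proposition}\label{flow}
Let $0<t_0\ls T$, and let $v\in\cP$ satisfy $t_0I(v)\ls A$. There is $\tilde v\in\cP$ such that
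\begin{align}
TI(\tilde v)&\ls A+2d,\label{f1}\\
S(\tilde v)&\ls S(v)+\frac N2\log\frac T{t_0}+(1+\theta)A+1,\label{f2}\\
\Big|\int\varphi\,(\tilde v-v)\Big|&\ls C_A\sqrt T\,\|\Gamma(\varphi)+T\Gamma^Z(\varphi)\|_\infty^{1/2}\qquad(\varphi\in C_0^\infty(M)),\label{f3}
\end{align}
where $C_A$ depends only on $A,\rho_2,\kappa,d$.
\end{proposition}

\begin{proof}
We may assume $t_0<T$. For an integer $k$ define $\eta>0$ by $(1+\eta)^k=T/t_0$. Take $k$ so large that
$$\eta\ls1,\qquad\frac N2\big((1+\eta)^2-1\big)\log\frac T{t_0}\ls1.$$
Put $t_j=(1+\eta)^jt_0$ and $\nu_j=2\rho_2(1+\theta)t_j$. Define $v_{t_0}=v$ and
$$v_t=P^{\nu_j}_{t-t_j}v_{t_j}\qquad(t_j\ls t\ls t_{j+1},\ 0\ls j<k),$$
and let $\tilde v=v_T$. Write $\nu(t)=\nu_j$ on $[t_j,t_{j+1})$.

Below, $F'\ls g$ means that $F(b)-F(a)\ls\int_a^bg\dt$ whenever $t_0\ls a<b\ls T$. Such an inequality obeys the product rule when $F$ is multiplied by a smooth positive function. Since $t_j\ls t\ls(1+\eta)t_j$ on the $j$-th interval, Lemma \ref{step} gives
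\begin{align}
I'&\ls-\frac2dI^2+\frac{\theta(1+\eta)}{(1+\theta)t}I-2\rho_2J,\label{I'}\\
S'&=I+\nu(t)J\ls I+2\rho_2(1+\theta)tJ.\label{S'}
\end{align}
By \eqref{I'}, $(t^2I)'\ls4tI-\frac2d(tI)^2\ls2d$. Thus $tI(t)\ls A+2d$ on $[t_0,T]$, which includes \eqref{f1}.

Now let $W=S+(1+\theta)tI$. The terms containing $J$ in \eqref{I'} and \eqref{S'} cancel, and
\begin{equation}\label{W}
W'\ls(2+2\theta+\eta\theta)I-\frac{2(1+\theta)t}dI^2\ls\frac{d(2+2\theta+\eta\theta)^2}{8(1+\theta)t}\ls\frac{N(1+\eta)^2}{2t}.
\end{equation}
Integrating from $t_0$ to $T$ proves \eqref{f2}.

If $t_0\ls a\ls b\ls\min\{2a,T\}$, then \eqref{W} gives
$$\int_a^bS'\dt\ls(1+\theta)(A+2d)+2N\log2.$$
Hence $\int_a^b\sqrt{S'}\dt\ls C_A\sqrt a$. Summing over $a=2^it_0<T$ we find $\int_{t_0}^T\sqrt{S'}\dt\ls C_A\sqrt T$. Finally $\Gamma_{\nu(t)}\ls C(\Gamma+T\Gamma^Z)$, so \eqref{f3} follows from \eqref{mass}.
\end{proof}

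\subsection{From entropy to volume}
The next lemma is a weighted logarithmic Sobolev inequality. Its proof is the standard argument based on a pseudo-Poincar\'e inequality; compare \cite{BCLS}.

\begin{lemma}\label{lsi}
For $v\in\cP$, $x_0\in M$ and $R>0$,
$$\log V(x_0,R)\ls S(v)+C\Big(1+R^2I(v)+\int v\log\Big(1+\frac{d_L(x_0,\cdot)}R\Big)\Big).$$
\end{lemma}

\begin{proof}
Let $g=\sqrt v$. It is the $L^2$ limit of $g_\eps=\sqrt{v+\eps}-\sqrt\eps\in\cF$, and $\int\Gamma(g_\eps)\ls I(v)/4$. The spectral theorem and the inequality $(1-e^{-y})^2\ls y$ give
$$\|g-P_sg\|_2^2\ls sI(v)/4\qquad(s>0).$$
Since $\|g\|_2=1$, \eqref{doub} gives
$$(P_sg(x))^2\ls p_{2s}(x,x)\ls C_1\frac{(R^2/s)^{n_0/2}}{V(x,R)}\qquad(0<s\ls R^2).$$
For $\lambda\gs1$ let $E_\lambda=\{x:v(x)V(x,R)>4C_1\lambda\}$ and $s=R^2\lambda^{-2/n_0}$. On $E_\lambda$ we have $P_sg\ls g/2$. Therefore
$$\int_{E_\lambda}v\ls4\|g-P_sg\|_2^2\ls R^2I(v)\lambda^{-2/n_0},$$
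and
$$\int v\log^+\frac{vV(\cdot,R)}{4C_1}=\int_1^\infty\Big(\int_{E_\lambda}v\Big)\frac{{\rm d}\lambda}\lambda\ls\frac{n_0}2R^2I(v).$$
By \eqref{doub} again, $V(x_0,R)\ls C(1+d_L(x_0,x)/R)^{n_0}V(x,R)$. So, where $v>0$,
$$\log v+\log V(x_0,R)\ls\log^+\frac{vV(\cdot,R)}{4C_1}+C+n_0\log\Big(1+\frac{d_L(x_0,\cdot)}R\Big).$$
Multiply by $v$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vol}(1)]
Fix $x_0$ and $0<r\ls R$, and let $v=\varphi_r^2/\int\varphi_r^2$. By Lemma \ref{cut} and \eqref{doub}, $r^2I(v)\ls C$. By Jensen's inequality,
$$S(v)\ls\log V(x_0,\gamma r)\ls\log V(x_0,r)+C.$$
Proposition \ref{flow} with $t_0=r^2$ and $T=R^2$ produces $\tilde v\in\cP$ with
$$R^2I(\tilde v)\ls C,\qquad S(\tilde v)\ls\log V(x_0,r)+N\log\frac Rr+C.$$
It remains to locate the mass of $\tilde v$, which we do in the spirit of Nash's moment bound \cite{Nash}. For $\rho\gs\gamma R$ we have $\int\varphi_\rho v=1$ and $\Gamma(\varphi_\rho)+R^2\Gamma^Z(\varphi_\rho)\ls C\rho^{-2}$. So \eqref{f3} gives
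$$\int_{M\setminus B_{\gamma\rho}(x_0)}\tilde v\ls1-\int\varphi_\rho\tilde v\ls\frac{CR}\rho.$$
Consequently $\int\tilde v\log(1+d_L(x_0,\cdot)/R)\ls C$. Lemma \ref{lsi}, applied to $\tilde v$, now yields
$$\log V(x_0,R)\ls\log V(x_0,r)+N\log\frac Rr+C.\qedhere$$
\end{proof}

\section{Volume growth with transverse symmetries (Proof of Theorem \ref{vol}(2))}\label{s4}

We use the notation of Section \ref{s2.2}. The proof applies Bishop's theorem to the canonical variation of the metric, with the parameter tied to the radius; see \cite{BGKT} for comparison theorems based on this variation. The inner product on $\cV$ must be changed first, since $\cV$ need not be abelian.

Each $Z\in\cV$ has constant length and is therefore complete. Its flow preserves $(\cH,g)$ and acts on $\cV$ by $e^{-t\operatorname{ad}Z}$. So it multiplies $\mu$ by a constant and preserves $L$. It follows that
\begin{equation}\label{sym}
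[L,Z]=0,\qquad Z\Gamma(f)=2\Gamma(f,Zf),\qquad\Gamma_2^Z(f)=\sum_a\Gamma(Z_af).
\end{equation}
For a local orthonormal frame $X_1,\dots,X_{d_0}$ of $\cH$ write
$$[X_i,X_j]=\sum_k\omega_{ij}^kX_k+\sum_a\Omega_{ij}^aZ_a.$$
The quadratic form $q_x(\lambda)=\sum_{i,j}\big(\sum_a\Omega_{ij}^a(x)\lambda_a\big)^2$ on $\cV^*$ does not depend on the frame. The next lemma comes from testing \eqref{CD} on suitable jets, as in \cite[Section 2]{BG}.

\begin{lemma}\label{alg}
We have $d_0\ls d$ and $4\rho_2\fh\ls d_0\kappa$. Moreover
\begin{equation}\label{q}
4\rho_2|\lambda|^2\ls q_x(\lambda)\ls d_0\kappa|\lambda|^2\qquad(x\in M,\ \lambda\in\cV^*).
\end{equation}
\end{lemma}

\begin{proof}
Locally $L=\sum X_i^2+X_0$ with $X_0$ horizontal. Hence
\begin{align*}
\Gamma_2(f)&=\sum_{i,j}(X_iX_jf)^2+\sum_jX_jf\,[L,X_j]f,\\
[L,X_j]&=2\sum_{i,a}\Omega_{ij}^aX_iZ_a+\sum_{i,k}\omega_{ij}^k(X_iX_k+X_kX_i)+Y_j,
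\end{align*}
where the $Y_j$ are vector fields. At a given point $x$ we may prescribe independently
$$\xi_i=X_if,\qquad\lambda_a=Z_af,\qquad s_{ij}=\tfrac12(X_iX_j+X_jX_i)f,\qquad b_{ia}=X_iZ_af.$$
By \eqref{sym}, $\Gamma_2^Z(f)=|b|^2$ at $x$. We make three choices in \eqref{CD}.

First let $s_{ij}=\delta_{ij}$ and $\xi,\lambda,b$ be zero. Then $d_0\gs d_0^2/d$.

Next let $\xi,s,b$ be zero. Then $\frac14q_x(\lambda)\gs\rho_2|\lambda|^2$.

Finally let $\lambda,s$ be zero and $b_{ia}=-\nu^{-1}\sum_j\Omega_{ij}^a\xi_j$. Then
$$-\frac1\nu\sum_{i,a}\Big(\sum_j\Omega_{ij}^a\xi_j\Big)^2+O(1)\gs-\frac\kappa\nu|\xi|^2\qquad(\nu\to0),$$
so $\sum_{i,a}(\sum_j\Omega_{ij}^a\xi_j)^2\ls\kappa|\xi|^2$. Summing over an orthonormal basis of vectors $\xi$ gives $\operatorname{tr}q_x\ls d_0\kappa$. This proves the upper bound in \eqref{q}. Together with the lower bound it gives $4\rho_2\fh\ls d_0\kappa$.
\end{proof}

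\begin{proof}[Proof of Theorem \ref{vol}(2)]
By Lemma \ref{alg}, $Q=d_0+2\fh\ls(1+\frac\kappa{2\rho_2})d$.

Let $\Phi$ be a finite composition of flow maps of elements of $\cV$, and let $T=\Phi_*|_{\cV}$. Since $\Phi$ preserves $(\cH,g)$ and Lie brackets, $q_{\Phi(x)}(\lambda)=q_x(T^*\lambda)$. By \eqref{q},
$$|T^*\lambda|^2\ls\frac{d_0\kappa}{4\rho_2}|\lambda|^2.$$
Thus the maps $e^{\operatorname{ad}Z}$, $Z\in\cV$, generate a relatively compact subgroup of $GL(\cV)$. Averaging over its closure gives an inner product on $\cV$ for which every $\operatorname{ad}Z$ is skew-symmetric. Rescale it so that an orthonormal basis $Z_a'$ satisfies $\sum_a\lambda(Z_a')^2\gs\sum_a\lambda(Z_a)^2$ for all $\lambda\in\cV^*$. Taking $\lambda(Z)=X_iZf(x)$ and summing in $i$, we get
\begin{equation}\label{comp}
\sum_a\Gamma(Z_a'f)\gs\Gamma_2^Z(f).
\end{equation}
Skew-symmetry also implies that the $Z_a'$ are divergence free and commute with $L'=\sum_a(Z_a')^2$.

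Let $g_\nu$ be the complete Riemannian metric for which $X_i$ and $\sqrt\nu Z_a'$ form an orthonormal frame. Its volume is $c\nu^{-\fh/2}\mu$, with $c$ independent of $\nu$, and its Laplacian is $\Delta_\nu=L+\nu L'$. By \eqref{sym}, and since $\Delta_\nu$ commutes with each $Z_a'$,
\begin{align*}
\tfrac12\Delta_\nu\Gamma(f)-\Gamma(f,\Delta_\nu f)&=\Gamma_2(f)+\nu\sum_a\Gamma(Z_a'f),\\
\tfrac12\Delta_\nu(Z_a'f)^2-Z_a'f\,Z_a'\Delta_\nu f&=|\nabla Z_a'f|_{g_\nu}^2\gs\Gamma(Z_a'f).
\end{align*}
Add $\nu$ times the second line, summed over $a$, to the first. By \eqref{comp} and \eqref{CD} with parameter $2\nu$,
$$\tfrac12\Delta_\nu|\nabla f|_{g_\nu}^2-\langle\nabla f,\nabla\Delta_\nu f\rangle_{g_\nu}\gs\Gamma_2(f)+2\nu\Gamma_2^Z(f)\gs-\frac\kappa{2\nu}|\nabla f|_{g_\nu}^2.$$
By the Riemannian Bochner formula, this says that $\mathrm{Ric}(g_\nu)\gs-\frac\kappa{2\nu}g_\nu$.

Choose $\nu=R^2$. By Bishop's theorem, a $g_\nu$-ball of radius $R$ has $g_\nu$-volume at most $CR^{d_0+\fh}$. The ball $B_R(x)$ lies in such a ball, because horizontal curves have the same length for $g$ and $g_\nu$. Hence $V(x,R)\ls C\nu^{\fh/2}R^{d_0+\fh}=CR^Q$.
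\end{proof}

\section{Liouville-type theorems (Proof of Theorems \ref{main} and \ref{trans})}\label{s5}

\begin{definition}
A weak solution of \eqref{E} is a function $u\in L^p_{\rm loc}(M)$ with $\int|u|^p\phi\ls-\int uL\phi$ for all $0\ls\phi\in C_0^\infty(M)$. A weak solution of \eqref{P}, respectively \eqref{H}, on $[0,T)$ is a function $u\in L^p_{\rm loc}([0,T)\times M)$ such that, for all $0\ls\phi\in C_0^\infty([0,T)\times M)$,
$$\iint|u|^p\phi+\int u_0\phi(0,\cdot)\ls-\iint u(\partial_t+L)\phi,$$
respectively
$$\iint|u|^p\phi+\int u_1\phi(0,\cdot)-\int u_0\partial_t\phi(0,\cdot)\ls\iint u(\partial_{tt}-L)\phi.$$
It is global if $T=\infty$.
\end{definition}

We use the test function method of \cite{MP}, as in \cite[Section 4]{WZ}, and treat the three problems together. Fix $x_0$, and let $\alpha=N$, or $\alpha=Q$ in the case of transverse symmetries. By Theorem \ref{vol}, $V(x_0,R)\ls CR^\alpha$ for $R\gs1$. From now on $C$ may depend on $M$, $x_0$ and $p$.

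Let $p'=p/(p-1)$ and fix an integer $\ell\gs2p'$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and is supported in $[0,2)$. For \eqref{E} set
$$\tau=0,\qquad a=0,\qquad\Sigma_R=B_R(x_0),\qquad\phi_R=\varphi_R^\ell.$$
For \eqref{P} set $\tau=2$ and $a=u_0$; for \eqref{H} set $\tau=1$ and $a=u_1$. In these two cases let
$$\Sigma_R=[0,R^\tau)\times B_R(x_0),\qquad\phi_R=\big(\chi(t/R^\tau)\varphi_R\big)^\ell.$$
In all cases $\phi_R=1$ on $\Sigma_R$ and $\supp\phi_R\subset\Sigma_{\gamma R}$. Put
$$\delta=2p'-\alpha-\tau,\qquad X_R=\int_{\Sigma_{\gamma R}}|u|^p\phi_R,\qquad m_R=\int a\varphi_R^\ell,$$
where integrals over $\Sigma_R$ include ${\rm d}t$ in the evolution cases. The three conditions on $p$ in Theorem \ref{main}, with $\alpha$ in place of $N$, each say that $\delta\gs0$.

\begin{lemma}\label{test}
Let $u$ be a weak solution and $R\gs1$. In the evolution cases assume $(\gamma R)^\tau\ls T$. Then
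\begin{align}
X_R+m_R&\ls CR^{-\delta/p'}\Big(\int_{\Sigma_{\gamma R}\setminus\Sigma_R}|u|^p\phi_R\Big)^{1/p},\label{t1}\\
\tfrac12X_R+m_R&\ls CR^{-\delta}.\label{t2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be $-L$, $-\partial_t-L$ or $\partial_{tt}-L$, according to the problem. Since $\ell-2\gs\ell/p$, Lemma \ref{cut} gives
$$|\mathcal A\phi_R|\ls CR^{-2}\phi_R^{1/p}\,1_{\Sigma_{\gamma R}\setminus\Sigma_R}.$$
In the evolution cases $\partial_t\phi_R(0,\cdot)=0$. The set $\Sigma_{\gamma R}$ has measure at most $CR^{\alpha+\tau}$. Testing with $\phi_R$ and applying H\"older's inequality gives \eqref{t1}. Young's inequality then gives \eqref{t2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{trans}]
Let $\delta\gs0$, and let $u$ be a solution, global in the evolution cases. Since $a^-\in L^1(\mu)$, we have $m_R\to\int a\in[0,\infty]$ as $R\to\infty$. By \eqref{t2}, $X_R$ stays bounded, so $|u|^p$ is integrable on $M$, respectively on $[0,\infty)\times M$. The right side of \eqref{t1} therefore tends to $0$. In the limit, $\|u\|_p^p+\int a\ls0$. Hence $u=0$ and $\int a=0$.

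The inequality for $Q$ is part of Theorem \ref{vol}(2). The Sasakian statement is the case $d_0=2n$, $\fh=1$.
\end{proof}

\section{Upper bounds for the lifespan (Proof of Theorem \ref{life})}\label{s6}

The argument in the critical case is a discrete form of that of Ikeda and Sobajima \cite{IS}.

\begin{proof}[Proof of Theorem \ref{life}]
We use Lemma \ref{test} with the datum $\eps a$. There are $K>0$ and $R_0\gs1$, independent of $\eps$, such that $m_R\gs\eps K$ for $R\gs R_0$. As $\eps\ls1$, we may assume $T>(\gamma R_0)^\tau$. By Section \ref{s5}, $T<\infty$.

If $\delta>0$, take $R=T^{1/\tau}/\gamma$ in \eqref{t2}. This gives $\eps K\ls CT^{-\delta/\tau}$, that is, $T\ls C\eps^{-\tau/\delta}$. These are the stated subcritical bounds.

Let $\delta=0$. Put $R_i=\gamma^iR_0$, let $k$ be the largest integer with $R_k^\tau<T$, and set
$$Y_i=\eps K+\int_{\Sigma_{R_i}}|u|^p\qquad(0\ls i\ls k).$$
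For $i<k$, \eqref{t2} gives $Y_i\ls C$, and \eqref{t1} gives $Y_{i+1}\gs Y_i+cY_i^p$ for some $c>0$. Hence
$$Y_i^{1-p}-Y_{i+1}^{1-p}\gs Y_i^{1-p}\Big(1-(1+cY_i^{p-1})^{1-p}\Big)\gs c'>0,$$
because $s^{-1}(1-(1+cs)^{1-p})$ has a positive lower bound on each bounded interval $(0,s_0]$. Summing over $i<k$ gives $c'k\ls(\eps K)^{1-p}$. Therefore $T\ls R_{k+1}^\tau\ls\exp(C\eps^{-(p-1)})$.
\end{proof}

\section{Optimality of the constants (Proof of Theorem \ref{sharp})}\label{s7}

\subsection{Existence of solutions}
The following constructions are of a standard kind; the parabolic one is due to Weissler \cite{Wei}.

\begin{proposition}\label{exist}
Suppose the standing assumptions hold, and $V(x_0,R)\gs cR^\alpha$ for all $R\gs1$, where $c>0$ and $\alpha>2$.
\begin{itemize}
\item[(1)] If $p>\frac\alpha{\alpha-2}$, then \eqref{E} has a positive solution.
\item[(2)] If $p>1+\frac2\alpha$, then \eqref{P} has a nonzero global solution with $0\ls u_0\in C_0^\infty(M)$, $u_0\not\equiv0$.
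\item[(3)] If $p>\frac\alpha{\alpha-2}$, then \eqref{H} has a nonzero global solution with $0\ls u_1\in C_0^\infty(M)$, $u_1\not\equiv0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $0\ls f\in C_0^\infty(M)$ equal to $1$ on a nonempty open set $O$. By \eqref{doub}, $\|P_tf\|_\infty\ls C(1+t)^{-\alpha/2}$.

(1) Here $p'<\alpha/2$. Take $0<\beta<\alpha/2-p'$ and put
$$U=\int_0^\infty(1+t)^\beta P_tf\dt,\qquad F=\int_0^\infty(1+t)^{\beta-1}P_tf\dt.$$
These functions are positive and bounded. Integration by parts in $t$ gives $-LU=f+\beta F$ in the sense of distributions. By H\"older's inequality,
$$U\ls F^{1/p}\Big(\int_0^\infty(1+t)^{\beta-1+p'}P_tf\dt\Big)^{1/p'}\ls CF^{1/p}.$$
For small $\lambda>0$ it follows that
\begin{equation}\label{strict}
-L(\lambda U)\gs\lambda f+(\lambda U)^p.
\end{equation}

(2) Since $\int_0^\infty\|P_tf\|_\infty^{p-1}\dt<\infty$, the equation $b'=\|P_tf\|_\infty^{p-1}b^p$ has a global solution when $b(0)>0$ is small. Take $u=b(t)P_tf$.

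(3) Choose $0\ls\zeta\in C_0^\infty(O)$, $\zeta\not\equiv0$, and $\chi\in C_0^\infty(\R)$ with $\chi(0)=0$, $\chi'(0)=1$. Let $u=\lambda U+\eps\chi(t)\zeta(x)$. By \eqref{strict} and the boundedness of $U$,
$$\partial_{tt}u-Lu-|u|^p\gs\lambda f-C\eps1_O\gs0$$
for small $\eps>0$. Moreover $u_1=\eps\zeta$.
\end{proof}

In particular, the ranges of $p$ for \eqref{E} and \eqref{P} in Theorem \ref{trans} are exact on every group of Heisenberg type.

\subsection{An operator of Baouendi--Grushin type}

\begin{proposition}\label{grushin}
Let $k\gs1$ and $m\gs4$. On $M=\R^k_x\times\R^m_y$ with Lebesgue measure let
$$L=\Delta_x+(1+|x|^2)\Delta_y,\qquad\Gamma^Z(f)=|\nabla_yf|^2.$$
Then the standing assumptions hold with $(\rho_2,\kappa,d)=(k,m,k+m)$, and $V(0,R)\gs cR^{k+2m}$ for $R\gs1$.
\end{proposition}

\begin{proof}
Write $a=1+|x|^2$, so that $\Gamma(f)=|\nabla_xf|^2+a|\nabla_yf|^2$. Let $f_{xx},f_{xy},f_{yy}$ be the blocks of the Hessian, with the Hilbert--Schmidt norm. From $[L,\partial_{x_i}]=-2x_i\Delta_y$, $[L,\partial_{y_j}]=0$ and $La=2k$ we compute
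\begin{align*}
\Gamma_2(f)&=|f_{xx}|^2+2a|f_{xy}|^2+a^2|f_{yy}|^2+k|\nabla_yf|^2\\
&\qquad-2(x\cdot\nabla_xf)\Delta_yf+4\sum_{i,j}x_if_{y_j}f_{x_iy_j},\\
\Gamma_2^Z(f)&=|f_{xy}|^2+a|f_{yy}|^2.
\end{align*}
The Cauchy--Schwarz inequality and $|x|^2\ls a$ give
\begin{align*}
|f_{xx}|^2+a^2|f_{yy}|^2&\gs\frac{(Lf)^2}{k+m},\\
\nu a|f_{yy}|^2-2(x\cdot\nabla_xf)\Delta_yf&\gs-\frac m\nu|\nabla_xf|^2,\\
\nu|f_{xy}|^2+4\sum_{i,j}x_if_{y_j}f_{x_iy_j}&\gs-\frac4\nu a|\nabla_yf|^2.
\end{align*}
Since $m\gs4$, adding these proves $\mathrm{CD}(0,k,m,k+m)$.

For Hypothesis \ref{h1} take $h_j=\chi(|x|/j)\chi(|y|/j^2)$, where $\chi$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. As $L$ is elliptic, this also shows that $d_L$ is complete, and Hypothesis \ref{h3} is clear. Both sides of the identity in Hypothesis \ref{h2} equal
$$2\sum_{i,j}f_{x_i}f_{y_j}f_{x_iy_j}+2a\sum_{j,l}f_{y_j}f_{y_l}f_{y_jy_l}.$$

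For Hypothesis \ref{h4}, let $X_t=x+\sqrt2B_t$, where $B$ is a Brownian motion in $\R^k$, and let $A_t=\int_0^t(1+|X_s|^2)\,{\rm d}s$. The diffusion generated by $L$ does not explode, and
$$P_tf(x,y)=\mathbb E f\big(X_t,\,y+\sqrt{2A_t}\,G\big),$$
where $G$ is an independent standard Gaussian vector in $\R^m$. Let $f\in C_0^\infty(M)$ be supported in $\{|x|\ls R_f\}$, and let $t\ls T$. Since $|\nabla_x\sqrt{A_t}|\ls\sqrt t$, the gradient $\nabla_xP_tf$ is bounded. By Markov's inequality,
$$|\nabla_yP_tf|\ls C\,\mathbb P(|X_t|\ls R_f)\ls C_{f,T}(1+|x|)^{-1}.$$
So $\Gamma(P_tf)+\Gamma^Z(P_tf)$ is bounded on $[0,T]\times M$.

Finally let $|x|\ls R$ and $|y|\ls R^2$. The polygonal path through $(0,0)$, $(Re_1,0)$, $(Re_1,y)$, $(x,y)$ has length at most $4R$. Hence $V(0,5R)\gs cR^{k+2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $N_c=(1+c\kappa/\rho_2)d$. It suffices to find a space with $V(x_0,R)\gs c_0R^\alpha$ for $R\gs1$ and with $2<N_c<\alpha-1$. Indeed, then
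$$\frac{N_c}{N_c-2}>\frac{N_c+1}{N_c-1}>\frac\alpha{\alpha-2},\qquad1+\frac2{N_c}>1+\frac2\alpha,$$
and Proposition \ref{exist} gives solutions at the endpoint of each of the three ranges.

(1) Use Proposition \ref{grushin} with $k=m^2$. Then $\alpha=m^2+2m$ and $N_c=(1+c/m)(m^2+m)$. So $\alpha-N_c=(1-c)m-c$, which exceeds $1$ for large $m$.

(2) Use a group of Heisenberg type, with $d=d_0$, $\rho_2=d_0/4$ and $\kappa=\fh$. Then $\alpha=d_0+2\fh$ and $N_c=d_0+4c\fh$. So $\alpha-N_c=(2-4c)\fh$, which exceeds $1$ for large $\fh$.

In both cases $N_c\gs d>2$.
\end{proof}

\begin{remark}\label{gap}
In Proposition \ref{grushin} we have $N=k+2m+m^2/k$. Thus, for $m$ fixed and $k\to\infty$, the exponent $N$ in Theorems \ref{main} and \ref{vol}(1) exceeds the growth exponent $k+2m$ by an amount which tends to zero.
\end{remark}

\end{document}
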